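\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}

\newcommand{\SD}{{\mathbb D}} \newcommand{\SR}{{\mathbb R}} \newcommand{\ST}{{\mathbb T}}
\newcommand{\al}{\alpha} \newcommand{\ga}{\gamma} \newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon} \newcommand{\ze}{\zeta} \newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa} \newcommand{\cW}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Integral means of convex functions]{On integral means of convex functions, the second coefficient and the angle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Integral means, Hardy class, convex functions, starlike functions, second coefficient, lower order}

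\begin{abstract}
We show that, among normalized convex univalent functions with a given value of $|a_2|$, the mapping onto a sector of aperture $|a_2|\pi$ has the largest integral means of the derivative, on every circle and for every exponent $p>0$. Up to rotation it is the only extremal function. For $p\geq1$ it also maximizes the means of the radial length. This turns Hardy space inclusions of Chuaqui, Efraimidis and Hern\'andez into inequalities with best constants.

In the other direction, if the range is unbounded and has angle $\Theta$ at infinity, then the infimum of the means of the derivative over all Koebe transforms is given by the sector of aperture $\Theta$, for all $p\geq\pi/\Theta$. This range of $p$ is optimal unless the domain is a half-plane. The theorem of the same authors that identifies the angle at infinity with the lower order is the limiting case in which the circles shrink to a point.
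\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be the class of univalent functions
$$
f(z)=z+a_2z^2+a_3z^3+\ldots
$$
that map the unit disk $\SD$ onto a convex domain. For a continuous function $g$ in $\SD$ and $0<r<1$ we write
$$
M_p(r,g)=\left\{\frac1{2\pi}\int_0^{2\pi}|g(re^{i\theta})|^p\,d\theta\right\}^{1/p},\qquad M_\infty(r,g)=\max_{|z|=r}|g(z)|.
$$
A holomorphic $g$ belongs to the Hardy space $H^p$ when $\|g\|_p=\sup_rM_p(r,g)$ is finite. The extremal functions of this article are the sector mappings
$$
s_\al(z)=\frac1{2\al}\left[\left(\frac{1+z}{1-z}\right)^\al-1\right],\qquad s_\al'(z)=\frac1{(1-z)^{1+\al}(1+z)^{1-\al}},\qquad 0\leq\al\leq1,
$$
with $s_0(z)=\frac12\log\frac{1+z}{1-z}$. The second coefficient of $s_\al$ is $\al$ and its range is a sector of aperture $\al\pi$, where a strip counts as a sector of aperture zero.

Over the whole class $C$ the means of $f$ and $f'$ are largest for the half-plane mapping $s_1$, as one sees by subordination. For arbitrary univalent functions Baernstein \cite{Ba74} proved that the Koebe function maximizes the means of $f$. Both methods are presented in \cite[Chaps.~6 and 7]{Du83}, and related problems on arc length and integral means are treated in \cite{OPVY15}. When $\al=|a_2|$ is prescribed, the case $p=\infty$ goes back to Gronwall \cite{Gr20} (see \cite{Fi67} for a proof): every $f\in C$ satisfies $|f(z)|\leq s_\al(|z|)$ and $|f'(z)|\leq s_\al'(|z|)$. Here we solve the problem for $f'$ and all finite $p>0$, together with a companion minimum problem in which the angle at infinity is prescribed.

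\vskip.2cm
\noindent\textbf{Integral means and the second coefficient.} Refining a result of Eenigenburg and Keogh \cite{EK70}, Chuaqui, Efraimidis and Hern\'andez found the Hardy spaces that correspond to a given $|a_2|$.

\begin{theoremO}[{\cite[Theorem 1]{CEH25}}]\label{thm-CEH-Hardy}
For $f\in C$, the condition $p(1+|a_2|)<1$ implies $f'\in H^p$, and the condition $q|a_2|<1$ implies $f\in H^q$.
\end{theoremO}

Their proof inserts Gronwall's bound in an inequality of Prawitz, which gives the right exponents but not the extremal values of the means. These are given by our first theorem.

\begin{theorem}\label{thm-upper}
If $f\in C$ and $\al=|a_2|$ then
\begin{equation}\label{eq-upper}
M_p(r,f')\leq M_p(r,s_\al'),\qquad 0<p<\infty,\quad 0<r<1.
\end{equation}
Equality for a single pair $(p,r)$ forces $f$ to be a rotation of $s_\al$. More generally,
\begin{equation}\label{eq-Phi}
\int_0^{2\pi}\Phi\big(\log|f'(re^{i\theta})|\big)\,d\theta\leq\int_0^{2\pi}\Phi\big(\log|s_\al'(re^{i\theta})|\big)\,d\theta
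\end{equation}
for every $\Phi\in C^3(\SR)$ with $\Phi''\geq0$ and $\Phi'''\geq0$.
\end{theorem}

The condition on $\Phi'''$ cannot be dropped. We will see that for each $\al\in(0,1)$ and each $r$ there is a convex non-decreasing $\Phi$ for which \eqref{eq-Phi} fails. Thus \eqref{eq-upper} does not come from a subordination to $s_\al'$, nor from an inequality between the star functions of $\log|f'|$ and $\log|s_\al'|$.

\begin{corollary}\label{cor-norms}
Let $f\in C$ and $\al=|a_2|$. We have that
\begin{itemize}
\item[(i)] if $0<p<\frac1{1+\al}$ then, with $B$ denoting the beta function,
$$
\|f'\|_p^p\leq\frac1{4^p\pi}\,B\left(\frac{1-p(1+\al)}2,\frac{1-p(1-\al)}2\right);
$$
\item[(ii)] the perimeter and the area of $f(r\SD)$ do not exceed those of $s_\al(r\SD)$;
\item[(iii)] $M_2(r,f)\leq M_2(r,s_\al)$ and, for $0<\al<\frac12$,
$$
1+\sum_{n=2}^\infty|a_n|^2\leq\frac{\sec(\pi\al)-1}{4\al^2}.
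$$
\end{itemize}
All of these are equalities for $s_\al$.
\end{corollary}

For starlike functions we obtain Baernstein's inequality with a prescribed second coefficient.

\begin{corollary}\label{cor-star}
If $g(z)=z+b_2z^2+\ldots$ is starlike and $\al=|b_2|/2$ then
$$
M_p(r,g)\leq M_p(r,zs_\al'),\qquad 0<p<\infty,\quad 0<r<1,
$$
with equality only for rotations of $zs_\al'(z)$.
\end{corollary}

The second half of Theorem~\ref{thm-CEH-Hardy} has a sharp form in terms of the \emph{radial length}
$$
L_f(re^{i\theta})=\int_0^r|f'(\rho e^{i\theta})|\,d\rho\;\geq\;|f(re^{i\theta})|.
$$

\begin{theorem}\label{thm-length}
If $f\in C$ and $\al=|a_2|$ then $M_p(r,L_f)\leq M_p(r,L_{s_\al})$ for $1\leq p<\infty$ and $0<r<1$.
\end{theorem}

Hall \cite{Ha80} proved that $L_g\leq\frac\pi2|g|$ for every $g$ starlike of order $1/2$, in particular for $g=s_\al$. Hence $M_p(r,f)\leq\frac\pi2M_p(r,s_\al)$ for $p\geq1$. We expect that the factor $\frac\pi2$ can be removed for all $p>0$, but among finite exponents we have proved this only for $p=2$.

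\vskip.2cm
\noindent\textbf{Integral means and the angle at infinity.} The Koebe transforms of $f\in C$,
$$
F_\ze(z)=\frac{f\left(\frac{\ze+z}{1+\overline\ze z}\right)-f(\ze)}{(1-|\ze|^2)f'(\ze)}=z+A_f(\ze)z^2+\ldots,\qquad\ze\in\SD,
$$
again belong to $C$, and $\inf_\ze|A_f(\ze)|$ is the \emph{lower order} of $f$ in the sense of Cruz and Pommerenke \cite{CP07}. The \emph{angle at infinity} $\Theta$ of $f(\SD)$ is the infimum of the apertures of the sectors that contain it; see \cite[\S3]{CHLM23}. The main result of \cite{CEH25} links the two.

\begin{theoremO}[{\cite[Theorem 4]{CEH25}}]\label{thm-CEH-angle}
Every $f\in C$ satisfies $\inf_{\ze\in\SD}|A_f(\ze)|=\Theta/\pi$.
\end{theoremO}

For bounded $f$ both sides vanish, since $A_f=0$ where $(1-|\ze|^2)|f'(\ze)|$ is maximal. For unbounded $f$ the theorem compares the Koebe transforms with a sector at the origin. We show that the same comparison holds on every circle, and we find the exponents for which this is so.

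\begin{theorem}\label{thm-angle}
Let $\ga\in[0,1]$, and read $1/\ga$ as $\infty$ if $\ga=0$.
\begin{itemize}
\item[(i)] If $f\in C$ is unbounded and $\Theta=\ga\pi$ then
\begin{equation}\label{eq-angle}
\inf_{\ze\in\SD}M_p(r,F_\ze')=M_p(r,s_\ga'),\qquad \frac1\ga\leq p\leq\infty,\quad 0<r<1.
\end{equation}
The infimum is attained if and only if $f(\SD)$ is a sector.
\item[(ii)] If $\ga<1$ and $0<p<1/\ga$ then, for every $r$ sufficiently close to $1$, there is an unbounded $f\in C$ with $\Theta=\ga\pi$ and $M_p(r,f')<M_p(r,s_\ga')$.
\end{itemize}
\end{theorem}

Since $C$ is compact, the expansions
$$
M_p^p(r,F_\ze')=1+p^2|A_f(\ze)|^2r^2+O(r^4),\qquad M_\infty(r,F_\ze')=1+2|A_f(\ze)|r+O(r^2)
$$
are uniform in $\ze$. Therefore Theorem~\ref{thm-CEH-angle} is the limit of \eqref{eq-angle} as $r\to0$. In the same way, the inequality $\Theta\leq|a_2|\pi$ is the limit of the following immediate consequence of Theorems~\ref{thm-upper} and \ref{thm-angle}.

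\begin{corollary}
If $f\in C$ has $\Theta>0$ then, for $\pi/\Theta\leq p<\infty$ and $0<r<1$,
$$
M_p(r,s'_{\Theta/\pi})\;\leq\;M_p(r,f')\;\leq\;M_p(r,s'_{|a_2|}).
$$
\end{corollary}

\vskip.1cm
Section~\ref{sect-prelim} collects the facts we use. In Section~\ref{sect-measures} we prove a comparison lemma for probability measures on the circle with a given first moment. Theorems~\ref{thm-upper} and \ref{thm-length} and Corollaries~\ref{cor-norms} and \ref{cor-star} are derived from it in Section~\ref{sect-coeff}. Theorem~\ref{thm-angle} is proved in Section~\ref{sect-angle}.

\section{Preliminaries}\label{sect-prelim}

\noindent\textbf{Notation.} We regard $x=x_1+ix_2$ also as a vector in $\SR^2$ and write $\ip{x}{\la}={\rm Re}(\overline x\la)$. The derivative in the direction $\la\in\ST=\partial\SD$ is denoted by $D_\la$, and $dA$ is the area element. Note that $D_{i\la}$ annihilates every function of $\ip{x}{\la}$.

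\vskip.2cm
\noindent\textbf{The measure of a convex function.} By the Herglotz formula for $1+zf''/f'$ (see \cite[\S1.9 and \S2.5]{Du83}), the relation
\begin{equation}\label{eq-Herglotz}
\log f'(z)=-2\int_\ST\log(1-\la z)\,d\mu(\la)
\end{equation}
is a bijection between $C$ and the probability measures $\mu$ on $\ST$. We have $a_2=\int\la\,d\mu$, rotations of $f$ correspond to rotations of $\mu$, and the measure of $s_\al$ is $\frac{1+\al}2\de_1+\frac{1-\al}2\de_{-1}$. Taking real parts we get, for $x\in\ST$ and $0<r<1$,
\begin{equation}\label{eq-kernel}
\log|f'(r\overline x)|=\int_\ST K_r(\ip{x}{\la})\,d\mu(\la),\qquad K_r(y)=-\log(1+r^2-2ry).
\end{equation}
The kernel $K_r$ is smooth in a neighborhood of $[-1,1]$ and $K_r''>0$.

The angle at infinity can be read from $\mu$ as follows.

\begin{theoremO}[{see \cite[Lemma 4 and \S8]{CEH25}}]\label{thm-atom}
A function $f\in C$ is unbounded if and only if its measure has an atom of mass $m\geq1/2$. In this case $\Theta=(2m-1)\pi$.
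\end{theoremO}

\section{Probability measures with a given first moment}\label{sect-measures}

For a real function $F$ of class $C^2$ in a neighborhood of $\overline\SD$ we set
$$
\cW(F)=\frac1{2\pi}\int_\SD\frac{F(x)+\ip{x}{\nabla F(x)}}{\sqrt{1-|x|^2}}\,dA(x).
$$
This is Poisson's formula for the value, at the origin and at time $1$, of the solution of the planar wave equation with initial position $F$ and initial velocity zero; see \cite[\S2.4]{Ev10}. We need two of its properties, the first of which is the classical relation between such solutions and circular means.

\begin{lemma}\label{lem-wave}
Let $F$ be as above and write $F_s(x)=F(sx)$ for $-1\leq s\leq1$. Then
\begin{equation}\label{eq-wave-a}
\int_0^{2\pi}F(e^{i\theta})\,d\theta=\int_0^{2\pi}\cW(F_{\cos\theta})\,d\theta
\end{equation}
and, for every $\la\in\ST$,
\begin{equation}\label{eq-wave-b}
\cW(F)=\frac{F(\la)+F(-\la)}2+\frac1{2\pi}\int_\SD\frac{\sqrt{1-|x|^2}}{1-\ip{x}{\la}^2}\,D_{i\la}^2F(x)\,dA(x).
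\end{equation}
\end{lemma}

\begin{proof}
Since $\cW$ is invariant under rotations we may take $\la=1$. The weight in \eqref{eq-wave-b} has integral $\pi/2$ over each vertical chord, so it is integrable. All terms are therefore continuous in the $C^2$ norm on $\overline\SD$, and it suffices to consider monomials in $x_1,x_2$. If one of the two exponents is odd then both sides of both identities vanish.

Let $F=x_1^{2m}x_2^{2n}$ and $N=m+n$. The mean of $F$ on $\ST$ is
$$
c=\frac{\Gamma(m+\frac12)\Gamma(n+\frac12)}{\pi\,N!},
$$
and in polar coordinates we find that
\begin{equation}\label{eq-monomial}
\cW(F)=(2N+1)\,c\int_0^1\frac{\rho^{2N+1}\,d\rho}{\sqrt{1-\rho^2}}=c\,\frac{\sqrt\pi\,N!}{\Gamma(N+\frac12)}=\frac{\Gamma(m+\frac12)\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(N+\frac12)}.
\end{equation}
As $F_s=s^{2N}F$ and the mean of $\cos^{2N}\theta$ is $\Gamma(N+\frac12)/(\sqrt\pi\,N!)$, this proves \eqref{eq-wave-a}. If $n=0$ then both sides of \eqref{eq-wave-b} equal $1$. If $n\geq1$ then $F(\pm1)=0$, and the substitution $x_2=y\sqrt{1-x_1^2}$ turns the right-hand side of \eqref{eq-wave-b} into
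$$
\frac{2n(2n-1)}{2\pi}\,B\big(m+\tfrac12,n\big)\,B\big(n-\tfrac12,\tfrac32\big),
$$
which agrees with \eqref{eq-monomial}.
\end{proof}

The freedom to choose $\la$ in \eqref{eq-wave-b} is what makes the next proof work: each point in the support of $\mu$ will be treated in its own direction.

\begin{lemma}\label{lem-compare}
Let $\mu$ be a probability measure on $\ST$, $a=\int\la\,d\mu$ and $\al=|a|$. Let $k_1,\ldots,k_n$ be convex and of class $C^2$ in a neighborhood of $[-1,1]$, and define $u=(u_1,\ldots,u_n)$ and $v=(v_1,\ldots,v_n)$ by
$$
u_j(x)=\int_\ST k_j(\ip{x}{\la})\,d\mu(\la),\qquad v_j(s)=\frac{1+\al}2\,k_j(s)+\frac{1-\al}2\,k_j(-s).
$$
Suppose that $\Phi\in C^3(\SR^n)$ and that each partial derivative $\partial_j\Phi$ is convex on $\SR^n$ and non-decreasing in every variable. Then
$$
\int_0^{2\pi}\Phi\big(u(e^{i\theta})\big)\,d\theta\leq\int_0^{2\pi}\Phi\big(v(\cos\theta)\big)\,d\theta.
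$$
If $n=1$, $k_1''>0$ and $\Phi''>0$, then equality implies that $\mu$ is supported in a pair of antipodal points.
\end{lemma}

\begin{proof}
By \eqref{eq-wave-a} it is enough to show that, for each fixed $s\in[-1,1]$,
\begin{equation}\label{eq-fixed-s}
\cW\big((\Phi\circ u)_s\big)\leq\frac{\Phi(v(s))+\Phi(v(-s))}2.
\end{equation}
Consider the chord of the convex function $y\mapsto k_j(sy)$ and its height above the graph:
$$
c_j(y)=\frac{1+y}2\,k_j(s)+\frac{1-y}2\,k_j(-s),\qquad e_j(y)=c_j(y)-k_j(sy).
$$
We have $e_j\geq0$ on $[-1,1]$ and $e_j(\pm1)=0$. For $0\leq t\leq1$ let $u^t$ have the components
$$
u_j^t(x)=(1-t)\,u_j(sx)+t\,c_j(\ip{x}{a}).
$$
These are convex in $\overline\SD$. By the hypothesis on $\Phi$, so are the functions $G_j^t=(\partial_j\Phi)\circ u^t$. Since $c_j$ is affine,
$$
\frac{\partial u_j^t}{\partial t}(x)=c_j(\ip{x}{a})-u_j(sx)=\int_\ST e_j(\ip{x}{\la})\,d\mu(\la).
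$$
Differentiating under the integral sign and using Fubini's theorem we obtain
$$
\frac d{dt}\,\cW(\Phi\circ u^t)=\sum_{j=1}^n\int_\ST\cW\big(G_j^t\,e_j(\ip{\cdot}{\la})\big)\,d\mu(\la).
$$
We evaluate each integrand by \eqref{eq-wave-b}, with the same $\la$. The factor $e_j(\ip{x}{\la})$ vanishes at $x=\pm\la$ and is constant in the direction $i\la$. Hence
\begin{equation}\label{eq-positive}
\cW\big(G_j^t\,e_j(\ip{\cdot}{\la})\big)=\frac1{2\pi}\int_\SD\frac{\sqrt{1-|x|^2}}{1-\ip{x}{\la}^2}\,e_j(\ip{x}{\la})\,D_{i\la}^2G_j^t(x)\,dA(x)\geq0.
\end{equation}
It follows that $\cW(\Phi\circ u^0)\leq\cW(\Phi\circ u^1)$. Now $\Phi\circ u^0=(\Phi\circ u)_s$, while $\Phi\circ u^1$ is a function of $\ip{x}{a}$ alone. Write $a=\al\la_0$ with $\la_0\in\ST$. When \eqref{eq-wave-b} is applied to $\Phi\circ u^1$ with $\la=\la_0$ the integral vanishes, and $u_j^1(\pm\la_0)=c_j(\pm\al)=v_j(\pm s)$. This proves \eqref{eq-fixed-s}.

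For the last assertion, assume that $\mu$ is not supported in any pair $\{\la,-\la\}$. Let $s\neq0$ and $t<1$. Then $e_1>0$ on $(-1,1)$ and, since $\Phi'''\geq0$, for every $\la\in\ST$ we have
$$
D_{i\la}^2G_1^t(x)\geq\Phi''\big(u^t(x)\big)\,(1-t)s^2\int_\ST k_1''(s\ip{x}{\sigma})\,\ip{i\la}{\sigma}^2\,d\mu(\sigma)>0.
$$
Thus \eqref{eq-positive} is strict, and so is \eqref{eq-fixed-s} for all $s\neq0$.
\end{proof}

The case of an exponential $\Phi$ was suggested by Lieb's concavity theorem \cite{Li73} for $2\times2$ matrices, in the form used by Tropp \cite{Tr12} for sums of independent random matrices. The proof above does not depend on those results.

\section{Integral means and the second coefficient}\label{sect-coeff}

We now prove Theorem~\ref{thm-upper}, which asserts that $s_\al$ maximizes the means of the derivative when $|a_2|=\al$.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
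We apply Lemma~\ref{lem-compare} to the measure of $f$, with $n=1$ and $k_1=K_r$. By \eqref{eq-kernel},
$$
u(e^{i\theta})=\log|f'(re^{-i\theta})|\qquad\text{and}\qquad v(\cos\theta)=\log|s_\al'(re^{-i\theta})|.
$$
This gives \eqref{eq-Phi}, and the choice $\Phi(y)=e^{py}$ gives \eqref{eq-upper}. If equality holds in \eqref{eq-upper} then $\mu$ is supported in two antipodal points. Their masses must be $\frac{1\pm\al}2$, so $f$ is a rotation of $s_\al$.
\end{proof}

Let us see why convexity of $\Phi$ is not enough. For $0<\al<1$ define $\ell\in C$ by $\ell'(z)=1/(1-2\al z+z^2)$. Its measure has mass $1/2$ at each of the points $\al\pm i\sqrt{1-\al^2}$, and its second coefficient is $\al$. On $|z|=r$ the inequality of the arithmetic and geometric means yields
$$
\frac1{|s_\al'(z)|}\leq\frac{1+\al}2|1-z|^2+\frac{1-\al}2|1+z|^2\leq1+2\al r+r^2=\frac1{\ell'(-r)}.
$$
Equality requires ${\rm Re}\,z=0$ in the first step and $z=-r$ in the second. Hence $c=\min_{|z|=r}\log|s_\al'(z)|$ is larger than $\log\ell'(-r)$. Both $\log|s_\al'|$ and $\log|\ell'|$ have mean zero on the circle. Therefore, for $\Phi(y)=\max\{y,c\}$ and $f=\ell$, the left-hand side of \eqref{eq-Phi} is positive and the right-hand side is zero. The failure persists for smooth convex non-decreasing functions uniformly close to $\Phi$.

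\begin{proof}[Proof of Corollaries~\ref{cor-norms} and \ref{cor-star}]
For (i) we let $r\to1$ in \eqref{eq-upper} and compute
$$
\|s_\al'\|_p^p=\frac2{4^p\pi}\int_0^{\pi/2}(\sin t)^{-p(1+\al)}(\cos t)^{-p(1-\al)}\,dt,
$$
which is the stated value. The perimeter of $f(r\SD)$, its area and $M_2^2(r,f)$ are, respectively,
$$
2\pi rM_1(r,f'),\qquad2\pi\int_0^rM_2^2(\rho,f')\,\rho\,d\rho,\qquad4\int_0^rM_2^2(\rho,f')\,\rho\log\frac r\rho\,d\rho.
$$
This proves (ii) and the first part of (iii). For $0<\al<\frac12$ the function $h=1+2\al s_\al$ lies in $H^2$, and $h^2$ has argument $\pm\pi\al$ almost everywhere on $\ST$. Thus $1={\rm Re}\,h(0)^2=\cos(\pi\al)\|h\|_2^2$, so that $4\al^2\|s_\al\|_2^2=\sec(\pi\al)-1$. This completes (iii).

Finally, by Alexander's theorem \cite[\S2.5]{Du83} a starlike $g$ equals $zf'$ for some $f\in C$, and $b_2=2a_2$. Since $M_p(r,g)=rM_p(r,f')$, Corollary~\ref{cor-star} follows from Theorem~\ref{thm-upper}.
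\end{proof}

We turn to the radial length, for which several radii have to be considered at once.

\begin{proof}[Proof of Theorem~\ref{thm-length}]
Let $k_j=K_{jr/n}$ for $1\leq j\leq n$, and $\Phi(y)=(e^{y_1}+\ldots+e^{y_n})^p$. Then
$$
\partial_j\Phi(y)=p\exp\big(y_j+(p-1)\log(e^{y_1}+\ldots+e^{y_n})\big).
$$
For $p\geq1$ the exponent is convex and non-decreasing in every variable, and therefore so is $\partial_j\Phi$. Lemma~\ref{lem-compare} and \eqref{eq-kernel} give
$$
\int_0^{2\pi}\bigg(\frac rn\sum_{j=1}^n\big|f'(\tfrac{jr}ne^{i\theta})\big|\bigg)^pd\theta\leq\int_0^{2\pi}\bigg(\frac rn\sum_{j=1}^n\big|s_\al'(\tfrac{jr}ne^{i\theta})\big|\bigg)^pd\theta.
$$
As $n\to\infty$ the two Riemann sums converge uniformly to $L_f(re^{i\theta})$ and $L_{s_\al}(re^{i\theta})$.
\end{proof}

\section{Integral means and the angle at infinity}\label{sect-angle}

The mean $M_p^p(r,f')$ is a convex function of the measure $\mu$, so a minimum problem is decided by the first variation. We compute this at the sector. Fix $0\leq\ga<1$, $0<p<\infty$ and $0<r<1$, write $K=K_r$, and set
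$$
W(y)=\exp\Big(p\,\tfrac{1+\ga}2K(y)+p\,\tfrac{1-\ga}2K(-y)\Big).
$$
This is a convex function and $W(\cos\theta)=|s_\ga'(re^{i\theta})|^p$. The first variation is governed by the even function
$$
H(\tau)=\int_0^{2\pi}W(\cos\theta)\,K\big(\cos(\theta-\tau)\big)\,d\theta.
$$
Its behavior depends on the sign of the single number
$$
J=\int_0^\pi\frac{(\ka+\cos\theta)\,d\theta}{(1-\ka\cos\theta)^{b+p\ga}(1+\ka\cos\theta)^{b+2}},\qquad\ka=\frac{2r}{1+r^2},\quad b=\frac{p(1-\ga)}2>0.
$$

\begin{lemma}\label{lem-H}
If $J>0$ then $H$ is strictly decreasing on $[0,\pi]$. If $J<0$ then $H(\tau)<H(\pi)$ for some $\tau\in(0,\pi)$.
\end{lemma}

\begin{proof}
We use an analogue for the circle of Price's differentiation formula for Gaussian variables \cite{Pr58}. With $\la=e^{i\tau}$ we have $D_{i\la}x_1=-\sin\tau$, and the divergence theorem gives
$$
H'(\tau)=\int_\ST W(x_1)K'(\ip{x}{\la})\ip{x}{i\la}\,|dx|=-Q(\tau)\sin\tau,
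$$
where
$$
Q(\tau)=\int_\SD W'(x_1)K'(\ip{x}{\la})\,dA(x).
$$
We differentiate once more, note that $\ip{x}{i\la}=-\frac12D_{i\la}(1-|x|^2)$, and integrate by parts:
$$
Q'(\tau)=-\frac{\sin\tau}2\int_\SD(1-|x|^2)\,W''(x_1)K''(\ip{x}{\la})\,dA(x).
$$
Hence $Q$ is non-increasing on $[0,\pi]$. Since $K'(y)=\ka/(1-\ka y)$, another integration by parts shows that
$$
Q(\pi)=2\ka\int_0^\pi\frac{W'(\cos\theta)\sin^2\theta}{1+\ka\cos\theta}\,d\theta=2\ka\int_0^\pi W(\cos\theta)\frac{\ka+\cos\theta}{(1+\ka\cos\theta)^2}\,d\theta=\frac{2\ka J}{(1+r^2)^p}.
$$
If $J>0$ then $Q>0$ on $[0,\pi]$, so $H'<0$ on $(0,\pi)$. If $J<0$ then $H'>0$ immediately to the left of $\pi$.
\end{proof}

\begin{lemma}\label{lem-J}
If $p\ga\geq1$ then $J>0$ for all $r$. If $p\ga<1$ then $J<0$ for all $r$ sufficiently close to $1$.
\end{lemma}

\begin{proof}
Let $p\ga\geq1$. The function $(1-\ka y)^{1-p\ga}$ is non-decreasing on $[-1,1]$. Comparing it with its value $c=(1+\ka^2)^{1-p\ga}$ at $y=-\ka$, we get $(\ka+y)(1-\ka y)^{1-p\ga}\geq c(\ka+y)$. Therefore
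$$
J\geq c\int_0^\pi\frac{(\ka+\cos\theta)(1-\ka\cos\theta)}{(1-\ka^2\cos^2\theta)^{b+2}}\,d\theta=c\,\ka\int_0^\pi\frac{\sin^2\theta\,d\theta}{(1-\ka^2\cos^2\theta)^{b+2}}>0,
$$
because the part that is odd in $\cos\theta$ has integral zero.

Now let $p\ga<1$ and put $\ve^2=\frac{1-\ka}{1+\ka}$, with $\ve>0$, so that $\ve\to0$ as $r\to1$. The substitution $T=\cot(\theta/2)$ gives
$$
J=\frac2{(1+\ka)^{p+1}}\int_0^\infty\frac{(T^2-\ve^2)(1+T^2)^p}{(T^2+\ve^2)^{b+2}(1+\ve^2T^2)^{b+p\ga}}\,dT.
$$
Let $J_1$ and $J_2$ be the parts of the last integral over $(0,1)$ and $(1,\infty)$. Setting $T=\ve t$ and using dominated convergence we find that
$$
\lim_{\ve\to0}\ve^{2b+1}J_1=\int_0^\infty\frac{t^2-1}{(1+t^2)^{b+2}}\,dt=\int_0^1\frac{(t^2-1)(1-t^{2b})}{(1+t^2)^{b+2}}\,dt<0,
$$
where we replaced $t$ by $1/t$ on $(1,\infty)$. To estimate $J_2$ we choose $d$ with $\max\{b+p\ga,\frac12\}<d<b+1$. We have $p-b=b+p\ga$, and $T^2/(1+\ve^2T^2)\geq\frac12$ for $T\geq1$. Hence
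\begin{align*}
0\leq J_2&\leq2^p\int_1^\infty\left(\frac{T^2}{1+\ve^2T^2}\right)^{b+p\ga}\frac{dT}{T^2}\\
&\leq2^{p+d}\int_0^\infty\left(\frac{T^2}{1+\ve^2T^2}\right)^d\frac{dT}{T^2}=2^{p+d}\,\ve^{1-2d}\int_0^\infty\frac{t^{2d-2}\,dt}{(1+t^2)^d}.
\end{align*}
The last integral converges because $d>\frac12$, and $\ve^{2b+1}J_2\to0$ because $d<b+1$. Thus $J<0$ for small $\ve$.
\end{proof}

We can now prove Theorem~\ref{thm-angle}.

\begin{proof}[Proof of Theorem~\ref{thm-angle}]
We begin with (i). If $\ga=1$ then, by Theorem~\ref{thm-atom}, $f$ and all its Koebe transforms are rotations of $s_1$ and there is nothing to prove. Let $\ga<1$. After a rotation, Theorem~\ref{thm-atom} allows us to write
$$
\mu=\frac{1+\ga}2\,\de_1+\frac{1-\ga}2\,\nu,
$$
where $\nu$ is a probability measure with no mass at $1$.

We claim that $M_p(r,f')\geq M_p(r,s_\ga')$, with equality only if $\nu=\de_{-1}$. For $p=\infty$ this follows from \eqref{eq-Herglotz}, which gives $|f'(r)|\geq s_\ga'(r)=M_\infty(r,s_\ga')$ because $|1-\la r|<1+r$ for $\la\neq-1$. For finite $p$ we use the inequality $e^{pu}-e^{pv}\geq pe^{pv}(u-v)$ with $u=\log|f'|$ and $v=\log|s_\ga'|$. In view of \eqref{eq-kernel} it yields
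$$
M_p^p(r,f')-M_p^p(r,s_\ga')\geq\frac{p(1-\ga)}{4\pi}\int_{(-\pi,\pi]}\big(H(\tau)-H(\pi)\big)\,d\nu(e^{i\tau}).
$$
By Lemmas~\ref{lem-H} and \ref{lem-J} the integrand is positive for $|\tau|<\pi$, which proves the claim.

The range of each $F_\ze$ is similar to that of $f$, so the claim applies to $F_\ze$ as well. Thus $M_p(r,F_\ze')\geq M_p(r,s_\ga')$, and equality holds exactly when $F_\ze$ is a rotation of $s_\ga$. Such a $\ze$ exists if and only if $f(\SD)$ is a sector, in which case one takes $f(\ze)$ on its axis.

It remains to approach the infimum. We use the convergence of the Koebe transforms to a sector, which is pointed out in \cite[\S4]{CEH25} and can be verified as follows. For $0<\xi<1$, formula \eqref{eq-Herglotz} gives
$$
\log F_\xi'(z)=-2\int_\ST\log\left(1-\frac{\la-\xi}{1-\la\xi}\,z\right)d\mu(\la).
$$
The unimodular number $\frac{\la-\xi}{1-\la\xi}$ equals $1$ for $\la=1$, and for all other $\la$ it tends to $-1$ as $\xi\to1$. By dominated convergence $F_\xi'\to s_\ga'$ uniformly on $|z|=r$, and \eqref{eq-angle} follows.

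We turn to (ii). For $r$ close to $1$, Lemmas~\ref{lem-H} and \ref{lem-J} provide $\tau\in(0,\pi)$ with $H(\tau)<H(\pi)$. For $0\leq t<\frac{1-\ga}2$ let $f_t\in C$ have the measure
$$
\frac{1+\ga}2\,\de_1+\left(\frac{1-\ga}2-t\right)\de_{-1}+t\,\de_{e^{i\tau}}.
$$
By Theorem~\ref{thm-atom} each $f_t$ is unbounded and has $\Theta=\ga\pi$. Moreover, $f_0=s_\ga$ and
$$
\frac d{dt}\,M_p^p(r,f_t')\Big|_{t=0}=\frac p{2\pi}\big(H(\tau)-H(\pi)\big)<0.
$$
Hence $M_p(r,f_t')<M_p(r,s_\ga')$ for small $t>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba74} A. Baernstein II, Integral means, univalent functions and circular symmetrization, \emph{Acta Math.} \textbf{133} (1974), 139--169.

\bibitem{CEH25} M. Chuaqui, I. Efraimidis, R. Hern\'andez, On Hardy spaces, univalent functions and the second coefficient, arXiv:2510.05395.

\bibitem{CHLM23} M. Chuaqui, R. Hern\'andez, A. Llinares, A. Mas, On the convolution of convex 2-gons, arXiv:2311.12937.

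\bibitem{CP07} L. Cruz, Ch. Pommerenke, On concave univalent functions, \emph{Complex Var. Elliptic Equ.} \textbf{52} (2007), 153--159.

\bibitem{Du83} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{EK70} P. J. Eenigenburg, F. R. Keogh, The Hardy class of some univalent functions and their derivatives, \emph{Michigan Math. J.} \textbf{17} (1970), 335--346.

\bibitem{Ev10} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., Providence, 2010.

\bibitem{Fi67} M. Finkelstein, Growth estimates of convex functions, \emph{Proc. Amer. Math. Soc.} \textbf{18} (1967), 412--418.

\bibitem{Gr20} T. H. Gronwall, On the distortion in conformal mapping when the second coefficient in the mapping function has an assigned value, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{6} (1920), 300--302.

\bibitem{Ha80} R. R. Hall, A conformal mapping inequality for starlike functions of order $1/2$, \emph{Bull. London Math. Soc.} \textbf{12} (1980), 119--126.

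\bibitem{Li73} E. H. Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture, \emph{Adv. Math.} \textbf{11} (1973), 267--288.

\bibitem{OPVY15} M. Okada, S. Ponnusamy, A. Vasudevarao, H. Yanagihara, Circular symmetrization, subordination and arclength problems on convex functions, arXiv:1509.04091.

\bibitem{Pr58} R. Price, A useful theorem for nonlinear devices having Gaussian inputs, \emph{IRE Trans. Inform. Theory} \textbf{4} (1958), 69--72.

\bibitem{Tr12} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} \textbf{12} (2012), 389--434.

\end{thebibliography}

\end{document}
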